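\documentclass[11pt]{article}

\usepackage{fullpage,amsmath,amssymb}

\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Arg{\mathop{\rm Arg}\nolimits}

\begin{document}

\title{Sharp upper boundary of stability for neutral delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An upper boundary of stability is derived for linear neutral delay differential equations of any dimension, without assuming that the delay $\tau$ is large. It is proved that in a stable system the mean width of the unstable bands of the pseudocontinuous spectrum is less than $2\pi/\tau$, although an individual band can be arbitrarily wide. For $n$-dimensional systems with one delay the total width is less than $2\pi n^{2}/\tau$. Both constants are best possible. When there is a single pair of bands, a phase-corrected form of the bound gives a curve which passes exactly through every peak of the stability domain. This curve is found in closed form for an oscillator with delayed acceleration, velocity and position feedback and arbitrary damping.
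\end{abstract}

\section{Introduction}

Many feedback devices in physics and engineering act on a signal which is out of date by the time it is applied. Sometimes the lag is introduced on purpose, as in the control scheme of Pyragas \cite{PYR92}. In other cases it is imposed by the hardware, as in hybrid testing, where an actuator couples a laboratory specimen to a computer model \cite{KYR06}. If the lag affects the highest derivative, the result is a neutral delay differential equation (NDDE), and models of this kind also describe drill-strings \cite{BAL03} and transmission line oscillators \cite{BLA04}. As the delay grows, their steady states may lose and regain stability many times. The stability domain then has a row of peaks, and the curve through these peaks marks the limit beyond which tuning the delay no longer helps.

One way of estimating this limit is to take the delay $\tau$ to be large, so that the eigenvalues line up along the curves of a {\it pseudocontinuous spectrum} \cite{LGPA93,YAN06}. For retarded equations this picture has been justified by Lichtner {\it et al.} \cite{LWY11} and extended to hierarchical delays by Ruschel and Yanchuk \cite{RY21}. Neighbouring eigenvalues are about $2\pi/\tau$ apart, which suggests that a stable system cannot have an unstable band of frequencies wider than $2\pi/\tau$ \cite{YAN06}. Kyrychko, Blyuss, H\"ovel and Sch\"oll \cite{KBHS} applied this rule to two neutral oscillators and obtained approximate curves for their stability peaks. Their derivation is formal, and it assumes a large delay and weak damping.

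A second approach follows the eigenvalues across the imaginary axis as $\tau$ increases from zero. It was developed by Cooke and Grossman \cite{CG82}, among others, and covers neutral equations \cite{KUA93,OS04} and degenerate crossings \cite{LNC15}. For an equation with given coefficients it yields the number of unstable eigenvalues, shows that this number grows linearly with $\tau$, and allows the stable delays to be listed. Recent contributions include Nyquist criteria for NDDEs \cite{GIM} and crossing rules on arbitrary vertical lines \cite{VL26}. Closest to the present work are the frequency-sweeping theory of Li {\it et al.} \cite{LNC15} and the paper of Wang {\it et al.} \cite{WCKY24}, who classify the crossing sequences of retarded equations at finite delay by the shape of the pseudocontinuous spectrum. To the best of our knowledge, it has not been established in what form the $2\pi/\tau$ rule holds for general systems, or how much unstable bandwidth a stable system of given dimension can have.

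This paper answers both questions. If the pseudocontinuous spectrum has $B\geq1$ unstable bands of total width $W$, then stability at any delay requires $\tau W<2\pi(B-\nu)$, where $\nu\geq0$ is the mean number of unstable eigenvalues when the delay is replaced by a phase shift. The rule is therefore always true on average, but we show that it is false band by band. For stable equations of order $n$ with delays $\tau,\dots,m\tau$, the supremum of $\tau W$ is shown to be exactly $2\pi nm$. With one pair of bands the inequality becomes an equality at every stability peak, and for the oscillators of \cite{KBHS} this replaces the approximate curves by an exact elementary formula.

\section{Stability analysis}

\subsection{Number of unstable eigenvalues}

Consider the real system
\begin{equation}\label{sys}
\frac{d}{dt}\left[x(t)-Cx(t-\tau)\right]=A_{0}x(t)+A_{1}x(t-\tau),\qquad x\in\mathbb{R}^{n},
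\end{equation}
or the real scalar equation
\begin{equation}\label{scalar}
\sum_{k=0}^{n}\sum_{j=0}^{m}a_{kj}\,x^{(k)}(t-j\tau)=0,\qquad a_{n0}>0,
\end{equation}
where $n,m\geq1$ and $\tau>0$. In both cases the characteristic equation has the form
\begin{equation}\label{char}
F(\lambda,e^{-\lambda\tau})=0,\qquad F(\lambda,z)=\sum_{k=0}^{n}a_{k}(z)\lambda^{k},
\end{equation}
with polynomials $a_{k}$ of degree at most $m$. For system (\ref{sys}) one has $F=\det[\lambda(I-Cz)-A_{0}-A_{1}z]$ and $m=n$. The zero solution is exponentially stable if and only if $a_{n}(z)\neq0$ for $|z|\leq1$ and Eq.~(\ref{char}) has no roots with $\Re\lambda\geq0$ \cite{HAL93,MN07}. We assume the first condition throughout, and call the equation stable if the second one holds.

Unless the order $n$ appears in a statement, all that is needed is that $F$ is a polynomial of degree at most $m$ in $z$, with coefficients holomorphic near $\Re\lambda\geq0$ and real for real $\lambda$, and that
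\begin{itemize}
\item[(H1)] for some $R>0$, $F(\lambda,z)\neq0$ whenever $\Re\lambda\geq0$, $|\lambda|\geq R$ and $|z|\leq1$;
\item[(H2)] there is no real $\Omega$ for which $F(i\Omega,z)$ vanishes identically in $z$.
\end{itemize}
The assumption on $a_{n}$ implies (H1), and it still does so if retarded terms with other fixed delays, discrete or distributed, are added to (\ref{sys}). If (H2) fails, the equation is not stable for any $\tau$. The sign of $F$ is fixed by $F(R,0)>0$.

Let $z_{1}(\Omega),\dots,z_{m}(\Omega)$ be the roots of $F(i\Omega,z)=0$ on the Riemann sphere, repeated according to multiplicity and labelled so as to be continuous in $\Omega$ \cite[Ch.~II, \S5.2]{KATO}. The branches of the pseudocontinuous spectrum are $\gamma_{j}(\Omega)=-\ln|z_{j}(\Omega)|$. A {\it band} is a maximal interval $(\Omega_{b}^{-},\Omega_{b}^{+})\subset\mathbb{R}$ on which a given branch is positive. Bands of different branches are counted separately, and negative frequencies are included. Let $B$ be the number of bands and $W$ the sum of their widths. At the edges of a band the corresponding root equals $e^{i\psi_{b}^{\pm}}$, and we write
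\[
\theta_{b}^{\pm}=\left\{\frac{\Omega_{b}^{\pm}\tau+\psi_{b}^{\pm}}{2\pi}\right\}\in[0,1),
\]
where braces denote the fractional part. If $\theta_{b}^{\pm}=0$, then $i\Omega_{b}^{\pm}$ is an eigenvalue. Finally, define
\begin{equation}\label{nu}
\nu=\frac{1}{2\pi}\int_{0}^{2\pi}\#\left\{\lambda:\ \Re\lambda>0,\ F(\lambda,e^{i\phi})=0\right\}d\phi,
\end{equation}
with roots counted by multiplicity. The family $F(\lambda,e^{i\phi})$ is familiar from tests of delay-independent stability \cite{HIT85,SG23}. The quantities $B$, $W$ and $\nu$ do not depend on $\tau$. Clearly $\nu\geq0$, and $\nu\leq n$ for Eqs.~(\ref{sys}) and (\ref{scalar}).

It is proved in Appendix A that $B$ is finite, with $B\leq nm$ for Eqs.~(\ref{sys}) and (\ref{scalar}), and that {\it whenever Eq.~(\ref{char}) has no imaginary roots, the number of its roots with positive real part is}
\begin{equation}\label{count}
N=\nu+\frac{\tau W}{2\pi}+\sum_{b=1}^{B}\left(\theta_{b}^{-}-\theta_{b}^{+}\right).
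\end{equation}
No simplicity or transversality of the roots is assumed. Each term of the sum lies strictly between $-1$ and $1$, and setting $N=0$ gives the main inequality: {\it every stable equation with $B\geq1$ satisfies}
\begin{equation}\label{main}
\tau W<2\pi(B-\nu).
\end{equation}
{\it In particular,}
\begin{equation}\label{bounds}
\frac{W}{B}<\frac{2\pi}{\tau},\qquad\qquad W<\frac{2\pi nm}{\tau}.
\end{equation}
The slope $W/2\pi$ in (\ref{count}) is the one given by the crossing counts of \cite{CG82,LNC15,WCKY24}. The new ingredient is the identification of the constant term with the non-negative average (\ref{nu}). If one instead counts crossings from $\tau=0$ and bounds the rounding error at each of the $2B$ edges separately, the resulting bound on $\tau W$ is $4\pi B$. Section~\ref{sec:multi} shows that the constants in (\ref{bounds}) cannot be lowered.

\subsection{Single pair of bands}\label{sec:single}

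Suppose that the only bands are $(\Omega_{-},\Omega_{+})$, with $0<\Omega_{-}<\Omega_{+}$, and its mirror image, and that their four edges are the only zeros of the branches $\gamma_{j}$. This is the neutral counterpart of class II in \cite{WCKY24}, and the dimension is arbitrary. We may assume $F(0,1)>0$, since otherwise Eq.~(\ref{char}) has a root in $[0,R)$ for every $\tau$. The characteristic function is then positive at both $\lambda=0$ and $\lambda=R$, so that $N$ is even.

Denote the edge data of the positive band by $\psi_{\pm}$ and $\theta_{\pm}$, and let $\Delta\Omega=\Omega_{+}-\Omega_{-}$. By complex conjugation the two bands contribute equally to (\ref{count}), which becomes
\begin{equation}\label{half}
\frac{N}{2}=\ell+\theta_{-}-\theta_{+},\qquad \ell=\frac{\tau\Delta\Omega+\pi\nu}{2\pi}>0.
\end{equation}
Since the left-hand side is an integer,
\begin{equation}\label{cong}
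\pi\nu\equiv\psi_{+}-\psi_{-}\pmod{2\pi},
\end{equation}
and hence $\theta_{+}\equiv\theta_{-}+\ell\pmod 1$ for all $\tau$. If the equation is stable, then (\ref{half}) gives $\theta_{+}=\ell+\theta_{-}>\ell$. Conversely, if $\theta_{+}>\ell$, then $\theta_{-}=\theta_{+}-\ell>0$, so there are no imaginary roots and $N=0$. Stability is thus equivalent to $\theta_{+}>\ell$.

To solve this inequality, introduce
\begin{equation}\label{T}
T=\frac{2\pi-\pi\nu}{\Delta\Omega},\qquad\tau_{k}=\frac{2\pi k-\psi_{+}}{\Omega_{+}},\quad k\in\mathbb{Z}.
\end{equation}
For $\tau_{k-1}<\tau<\tau_{k}$, the condition $\theta_{+}>\ell$ reads $\Omega_{+}(\tau_{k}-\tau)<\Delta\Omega\,(T-\tau)$. The right-hand side is less than $2\pi$, so this inequality itself forces $\tau>\tau_{k-1}$. After rearranging, we find that {\it the equation is stable at $\tau>0$ if and only if, for some $k$,}
\begin{equation}\label{windows}
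0<\tau_{k}-\tau<\frac{\Delta\Omega}{\Omega_{-}}\,(T-\tau_{k}).
\end{equation}
These intervals are the windows between the stability switches of \cite{CG82,KUA93}. Their lengths decrease linearly and vanish at $T$. If there are any stable delays, their supremum lies in $[T-2\pi/\Omega_{+},T)$.

Now let $\Omega_{\pm}$, $\psi_{\pm}$ and $\nu$ depend continuously on a parameter $p$. A {\it peak} is a point $(\tau,p)$ with $\tau>0$ which is a limit of stable points and at which both $i\Omega_{-}$ and $i\Omega_{+}$ are eigenvalues, that is, a double Hopf point on the stability boundary. At stable points $\ell<1$, while at a peak $\ell$ is a positive integer, and so $\ell=1$ there. Conversely, where a window (\ref{windows}) closes with $\tau_{k}=T>0$, one has $\theta_{+}=0$ and $\ell=1$, and hence also $\theta_{-}=0$. Therefore, {\it the stability domain lies in $\tau<T(p)$, and the curve $\tau=T(p)$ passes through all of its peaks.} This curve is the case of equality in (\ref{main}).

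\subsection{Large delays}\label{sec:large}

To see how the rule $\Delta\Omega=2\pi/\tau$ emerges from (\ref{T}), let the coefficients of (\ref{sys}) or (\ref{scalar}) depend analytically on $p$, and let $p_{*}$ be a generic threshold of instability. By this we mean that at $p=p_{*}$ the polynomial $F(\lambda,0)$ has no roots with $\Re\lambda\geq0$, and all $\gamma_{j}$ are negative, except that at $\Omega=\pm\Omega_{*}\neq0$ one simple root $z=e^{-\gamma+i\psi}$ touches the unit circle. At $(\Omega_{*},p_{*})$, with $\Omega_{*}>0$, we require $\kappa=-\partial_{\Omega}^{2}\gamma>0$ and $\gamma_{p}=\partial_{p}\gamma>0$, and we denote the group delay $\partial_{\Omega}\psi$ by $\tau_{g}$.

At $p=p_{*}$, and for all but two values of $\phi$, no root $\lambda$ meets the imaginary axis as $z$ moves along the radius from $0$ to $e^{i\phi}$. Hence the integrand of (\ref{nu}) vanishes, and $\nu\to0$ as $p\to p_{*}$ by dominated convergence. Also $F(0,1)>0$, because $F(0,0)>0$ and $F(0,z)\neq0$ for $0\leq z\leq1$. Section~\ref{sec:single} therefore applies for $p$ slightly above $p_{*}$. With a continuous choice of $\psi$ both sides of (\ref{cong}) are small, so they are equal.

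By the implicit function theorem, $\gamma=0$ on an analytic curve $p-p_{*}=\kappa(\Omega-\Omega_{*})^{2}/(2\gamma_{p})+\dots$. Thus $\Omega_{\pm}$ are the values of a single analytic function at $\pm\varepsilon$, where $\varepsilon=\sqrt{p-p_{*}}$, and the same is true of $\psi_{\pm}$. Their differences are odd in $\varepsilon$:
\[
\Delta\Omega=2\mu\varepsilon+\mathcal{O}(\varepsilon^{3}),\qquad
\pi\nu=2\mu\tau_{g}\varepsilon+\mathcal{O}(\varepsilon^{3}),\qquad \mu=\sqrt{2\gamma_{p}/\kappa}.
\]
It follows that $1/(T+\tau_{g})=\mu\varepsilon/\pi+\mathcal{O}(\varepsilon^{3})$ is analytic and invertible at $\varepsilon=0$. For large delays the curve of peaks is therefore given by a convergent series in $1/\tau$, which begins
\begin{equation}\label{large}
p=p_{*}+\frac{\pi^{2}\kappa}{2\gamma_{p}\,(\tau+\tau_{g})^{2}}+\mathcal{O}\left(\frac{1}{\tau^{4}}\right).
\end{equation}
The rule $\Delta\Omega=2\pi/\tau$ gives the same expression with $\tau_{g}$ omitted. It thus misses the height of the peaks by $\pi^{2}\kappa\tau_{g}/(\gamma_{p}\tau^{3})+\mathcal{O}(\tau^{-4})$.

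\subsection{Delayed force and viscous damping}

Consider the oscillator
\begin{equation}\label{osc}
\ddot{x}(t)+2\zeta_{1}\dot{x}(t)+x(t)+p\ddot{x}(t-\tau)+2\zeta_{2}\dot{x}(t-\tau)+qx(t-\tau)=0,
\end{equation}
with $|p|,|q|<1$ and arbitrary real $\zeta_{1}$, $\zeta_{2}$. The two hybrid testing models of \cite{KYR06,KBHS} correspond to $q=\zeta_{2}=0$ and to $q=0$, with $p$ being the mass ratio. Here $F=P+zQ$, where $P=\lambda^{2}+2\zeta_{1}\lambda+1$ and $Q=p\lambda^{2}+2\zeta_{2}\lambda+q$, so that $F(0,1)=1+q>0$. Write $p=\sin2\alpha$ and $q=\sin2\beta$ with $|\alpha|,|\beta|<\pi/4$, and set
\[
\delta=\zeta_{1}^{2}-\zeta_{2}^{2},\qquad r^{2}=\sin^{2}(\alpha-\beta)-\delta.
\]
Expanding both sides shows that
\begin{equation}\label{PQ}
|P(i\Omega)|^{2}-|Q(i\Omega)|^{2}=\left(\Omega^{2}\cos2\alpha-\cos2\beta\right)^{2}-4r^{2}\Omega^{2}.
\end{equation}
If $r^{2}<0$, then $F(i\Omega,z)\neq0$ for $|z|\leq1$, and $N=\nu$ is the number of unstable roots of $P$. In this case the oscillator is stable for all delays if $\zeta_{1}>0$, and for none otherwise.

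For $r>0$ the quartic (\ref{PQ}) has four simple real zeros. A common imaginary root of $P$ and $Q$ would be a multiple zero, so (H2) holds. There is a single pair of bands, with
\[
\Omega_{\pm}=\frac{\sqrt{r^{2}+\cos2\alpha\cos2\beta}\pm r}{\cos2\alpha},\qquad
\Delta\Omega=\frac{2r}{\cos2\alpha},\qquad
\Pi=\Omega_{+}\Omega_{-}=\frac{\cos2\beta}{\cos2\alpha}.
\]
To find $\nu$, let $X=P(i\Omega_{+})P(-i\Omega_{-})$ and $Y=Q(i\Omega_{+})Q(-i\Omega_{-})$. Since $z=-P/Q$, relation (\ref{cong}) gives $X/Y=e^{i\pi\nu}$. Direct multiplication yields
\begin{align*}
\Im(X+Y)&=2\Delta\Omega\left[\zeta_{1}(1+\Pi)+\zeta_{2}(q+p\Pi)\right]\\
&=\frac{4\Delta\Omega\cos(\alpha+\beta)}{\cos2\alpha}\left[\zeta_{1}\cos(\alpha-\beta)+\zeta_{2}\sin(\alpha+\beta)\right],\\
\Re(X-Y)&=1-q^{2}+(1-p^{2})\Pi^{2}-(1-pq)\left[(\Delta\Omega)^{2}+2\Pi\right]+4\delta\Pi\\
&=-(1-pq)(\Delta\Omega)^{2}-4r^{2}\Pi=-2(\Delta\Omega)^{2}\cos^{2}(\alpha+\beta).
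\end{align*}
In particular, $X\neq Y$, and as $0\leq\nu\leq2$, this means that $0<\nu<2$. Taking the imaginary part of the identity $X+Y=-i\cot(\pi\nu/2)(X-Y)$ gives $\cot(\pi\nu/2)=\eta/r$, where
\[
\eta=\frac{\zeta_{1}\cos(\alpha-\beta)+\zeta_{2}\sin(\alpha+\beta)}{\cos(\alpha+\beta)}.
\]
Substituting this into (\ref{T}), we obtain {\it the exact upper boundary of stability of Eq.~(\ref{osc}):}
\begin{equation}\label{exact}
T=\frac{\sqrt{1-p^{2}}}{r}\left(\frac{\pi}{2}+\arctan\frac{\eta}{r}\right).
\end{equation}
For the models of \cite{KBHS}, where $q=0$, the two constants reduce to
\begin{equation}\label{reta}
r^{2}=\frac{1-\sqrt{1-p^{2}}}{2}-\zeta_{1}^{2}+\zeta_{2}^{2},\qquad
\eta=\zeta_{1}+\frac{\zeta_{2}\,p}{1+\sqrt{1-p^{2}}}.
\end{equation}
Every peak, including the first, lies on the curve $\tau=T$, and no smallness of the damping is required.

For a comparison with \cite{KBHS}, take $q=0$, $p>0$, $\zeta_{1}>0$ and $0<\delta<1/2$. The threshold $r=0$ is at $p_{*}=2\sqrt{\delta(1-\delta)}$, as found there. From (\ref{reta}) one has $p^{2}=p_{*}^{2}+4(1-2\delta)r^{2}-4r^{4}$, and since $\eta>0$, formula (\ref{exact}) gives $T=\pi(1-2\delta)/r-\tau_{g}+\mathcal{O}(r)$. Hence (\ref{large}) takes the form
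\begin{equation}\label{osclarge}
p=p_{*}+\frac{2\pi^{2}(1-2\delta)^{3}}{p_{*}\,(\tau+\tau_{g})^{2}}+\mathcal{O}\left(\frac{1}{\tau^{4}}\right),\qquad
\tau_{g}=\frac{1-2\delta}{\zeta_{1}+\zeta_{2}\sqrt{\delta/(1-\delta)}}.
\end{equation}
The uncorrected rule requires $\tau\gg\tau_{g}$. The two parameter sets used in \cite{KBHS}, $(\zeta_{1},\zeta_{2})=(0.1,0)$ and $(0.25,0.24)$, give $\tau_{g}=9.8$ and $\tau_{g}\approx3.7$. This is consistent with the better agreement reported there for the model with velocity feedback.

The explicit stability condition of \cite{KBHS} involves a further expansion in the damping, and after factorisation it can be written as
\[
\frac{\sqrt{1+p}+\sqrt{1-p}}{p\sqrt{1-p^{2}}}\left(2\sin^{2}\alpha-\delta\right)<\frac{2\pi}{\tau}.
\]
This expansion is not uniform near the threshold. For $\delta/2<\sin^{2}\alpha<\delta$ the condition is violated at large $\tau$, although $r^{2}<0$ and the oscillator is stable for all delays. The corresponding curve tends to $p=\sqrt{\delta(2-\delta)}$, which is about $p_{*}/\sqrt{2}$ for small $\delta$, whereas the curve (\ref{exact}) tends to $p_{*}$.

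\subsection{Multiple bands}\label{sec:multi}

With several bands one might expect the bound $2\pi/\tau$ to apply to each of them. The following example, modelled on the Smith predictor \cite{SMI57}, shows that it does not. Let $\tau=1$, fix any $K>0$, and put
\[
H(\lambda)=\frac{(1+\lambda/l)^{l}}{(1+\varepsilon\lambda)^{l+1}},\qquad E(\lambda)=(1+\lambda/k)^{-k}.
\]
First choose a large integer $l$, and then a small $\varepsilon>0$, so that $|e^{-i\Omega}H(i\Omega)-1|<1/4$ for $|\Omega|\leq K$. In the half-plane $\Re\lambda\geq0$ the function $H$ is bounded and vanishes at infinity, $|E|\leq1$, and $E\to e^{-\lambda}$ locally uniformly as $k\to\infty$. Hence $|(e^{-\lambda}-E)H|<1/4$ in the whole half-plane for a large integer $k$. The polynomial
\[
F(\lambda,z)=(1+\lambda/k)^{k}(1+\varepsilon\lambda)^{l+1}\left[1+(z-E)H\right]
\]
then defines a stable equation of the form (\ref{scalar}) with $m=1$ and constant $a_{n}$. For $|\Omega|\leq K$ its root satisfies $|z_{1}|=|1-EH|/|H|<2/3$. Stability and this inequality both persist if a small neutral term is added. Thus, {\it a stable NDDE can have a band wider than any prescribed multiple of $1/\tau$.} According to (\ref{bounds}), such a band must be accompanied by many narrow ones.

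At the other extreme, all bands can be almost $2\pi/\tau$ wide at once. It is proved in Appendix B that {\it for all $n,m\geq1$ and $0<\varepsilon<\pi$ there is a stable equation (\ref{scalar}) with exactly $nm$ bands, each of width $(2\pi-2\varepsilon)/\tau$}. For $m=n$ an arbitrarily small perturbation of this equation can be realised as a system (\ref{sys}). Combined with (\ref{bounds}), this gives
\begin{equation}\label{sup}
\sup\tau W=2\pi nm\quad\mbox{for Eq.~(\ref{scalar})},\qquad\qquad
\sup\tau W=2\pi n^{2}\quad\mbox{for system (\ref{sys})},
\end{equation}
where the suprema are taken over all stable equations of the given size and are not attained. The choice $m=1$ shows that the bound on the mean width in (\ref{bounds}) is sharp for every value of $B$.

\section{Conclusions}

The spacing of eigenvalues in the pseudocontinuous spectrum is an asymptotic notion, but the restriction on stability which it suggests holds at every delay and in every dimension, provided it is applied to the mean width of the bands. We have proved this restriction, shown that it fails for individual bands, and found the exact supremum of the product of delay and unstable bandwidth for stable equations of a given size. For one pair of bands, the phase average $\nu$ turns the bound into a curve through all stability peaks. In the case of the hybrid testing oscillator this curve is given by the elementary expression (\ref{exact}), which can be used directly to decide whether a given actuator delay is too long.

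With more than one pair of bands, inequality (\ref{main}) remains a necessary condition, but for a particular system the last stable delay may lie well below the bound. The stable delays then have to be found from the exact count (\ref{count}). The analysis is linear and treats one delay, together with its multiples, at a time. The dynamics near the peaks, and sharp bounds for several independently varying delays, are not addressed here.

\appendix

\section{Exact count of eigenvalues}

We first bound the number of bands, using an elimination argument of the kind commonly employed to find crossing frequencies \cite{CGN95,LOU01}. For $0<\rho\leq1$, let $f(z)=F(i\Omega,\rho z)$ and $f^{*}(z)=z^{m}\overline{f(1/\bar z)}$, both regarded as polynomials of formal degree $m$, and let $S(\Omega)$ be their $2m\times2m$ Sylvester matrix. Its entries are analytic in $\Omega$, and for Eqs.~(\ref{sys}) and (\ref{scalar}) they are polynomials of degree at most $n$. At $\Omega=R$ the roots of $f$ lie outside the closed unit disc and those of $f^{*}$ lie inside it, so $\det S\not\equiv0$.

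If at some $\Omega$ the polynomial $f$ has $k$ roots on the unit circle, counted with multiplicity, then $f^{*}$ shares them. The corank of $S$ is then at least $k$, and $\det S$ vanishes there to order at least $k$. All pairs $(j,\Omega)$ with $|z_{j}(\Omega)|=\rho$ have $|\Omega|<R$. Their number is therefore finite, and it is at most $2nm$ in the polynomial case. Taking $\rho=1$ shows that $B$ is finite. For $\rho$ slightly below $1$ each band contains at least two such pairs, and hence $B\leq nm$.

To prove (\ref{count}), we introduce an auxiliary phase and later average over it, in the spirit of the theory of mean motions \cite{JT45}. For $\tau\geq0$ and real $\phi$, let
\[
\chi(\lambda)=F(\lambda,e^{-\lambda\tau-i\phi}),\qquad
\theta_{b}^{\pm}=\left\{\frac{\Omega_{b}^{\pm}\tau+\phi+\psi_{b}^{\pm}}{2\pi}\right\},
\]
and suppose that $\chi$ has no imaginary zeros. By (H1) and the argument principle, the number of its zeros in the right half-plane satisfies $2\pi N(\tau,\phi)=\Delta_{\rm arc}-\Delta_{\rm axis}$. Here the two terms are the increments of $\arg\chi$ from $-iR$ to $iR$ along the right semicircle and along the imaginary axis. Below, ``const'' denotes quantities independent of $\tau$ and $\phi$.

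For $\lambda$ on the semicircle and $|z|\leq1$, the ratio $F(\lambda,z)/F(\lambda,0)$ has a continuous logarithm which vanishes at $z=0$. At $\lambda=\pm iR$ its imaginary part is $\sum_{j}\Arg(1-z/z_{j})$, where $\Arg$ is the principal value. Hence
\begin{equation}\label{arc}
\Delta_{\rm arc}={\rm const}+V,\qquad
V=\left[\sum_{j=1}^{m}\Arg\left(1-\frac{e^{-i\Omega\tau-i\phi}}{z_{j}(\Omega)}\right)\right]_{\Omega=-R}^{\Omega=R}.
\end{equation}

Next, divide $[-R,R]$ into closed subintervals by the band edges. On one of them, let $J$ be the set of branches with $|z_{j}|<1$ in its interior. Then
\[
F(i\Omega,z)=c(\Omega)\prod_{j\notin J}\left(1-\frac{z}{z_{j}}\right)\prod_{j\in J}z\left(1-\frac{z_{j}}{z}\right),
\]
where $c$ is continuous, non-zero by (H2), and independent of $\tau$ and $\phi$. Put $z=e^{-i\Omega\tau-i\phi}$. Over all subintervals, the factors $c$ contribute a constant to $\Delta_{\rm axis}$, and the factors $z$ contribute $-\tau W$. Each bracket is non-zero and lies in the closed disc of radius $1$ about $1$. It therefore has positive real part, and the increment of its argument is a difference of principal values.

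The principal values at $\pm R$ add up to $V$. Those at a division point cancel, unless the point is a band edge of the branch concerned. At an edge $z/z_{j}=e^{-2\pi i\theta}$ with $0<\theta<1$, and
\[
\Arg\left(1-e^{\mp2\pi i\theta}\right)=\pm\left(\frac{\pi}{2}-\pi\theta\right).
\]
A lower edge thus contributes $\pi-2\pi\theta_{b}^{-}$, and an upper edge contributes $-(\pi-2\pi\theta_{b}^{+})$. This is also correct when two bands of one branch share an edge, since the two terms then cancel. Altogether,
\[
\Delta_{\rm axis}={\rm const}+V-\tau W+2\pi\sum_{b}\left(\theta_{b}^{+}-\theta_{b}^{-}\right),
\]
and subtracting this from (\ref{arc}) gives
\[
N(\tau,\phi)={\rm const}+\frac{\tau W}{2\pi}+\sum_{b}\left(\theta_{b}^{-}-\theta_{b}^{+}\right).
\]
At $\tau=0$ this holds for all but finitely many $\phi\in[0,2\pi)$, and each $\theta_{b}^{\pm}$ has mean $1/2$ with respect to $\phi$. Averaging shows that the constant equals $\nu$, and the case $\phi=0$ is (\ref{count}).

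\section{Sharpness of the bounds}

Let $k$ run from $-(n-1)/2$ to $(n-1)/2$, and $j$ from $-(m-1)/2$ to $(m-1)/2$, in unit steps. The variable $w=(1+z)/(1-z)$ maps the unit disc onto the right half-plane, and the point $w=iy$ corresponds to $\arg z=\pi-2\arctan y$. For large $\tau$, define
\[
\Lambda_{k}=1+\lambda-i\tau k,\qquad D_{j}=(1-z)(1+w-i\tau j)=2-i\tau j(1-z),
\]
\begin{equation}\label{extremal}
F(\lambda,z)=\prod_{k}\Lambda_{k}\prod_{j}D_{j}\left[1-\sum_{k,j}\frac{c_{kj}}{(1+\lambda-i\tau k)(1+w-i\tau j)}\right].
\end{equation}
The matrix $c$ is taken from the compact convex set
\[
\mathcal{C}=\left\{c:\ |c_{kj}-1|\leq1/100,\quad c_{-k,-j}=\overline{c_{kj}}\right\}.
\]
Then $F$ is a real polynomial of degree $n$ in $\lambda$ and at most $m$ in $z$. Its leading coefficient $a_{n}=\prod_{j}D_{j}$ is positive at $z=0$ and has no zeros in $|z|\leq1$. Also $F(\lambda,1)=2^{m}\prod_{k}\Lambda_{k}\neq0$ for $\Re\lambda\geq0$, so (H1) and (H2) hold. All estimates below refer to $\tau\to\infty$ and are uniform in $c\in\mathcal{C}$.

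We begin by locating the zeros of $F$ with $\Re\lambda\geq0$ and $|z|\leq1$. Given such a zero, choose $k$ and $j$ so that $\xi=\lambda-i\tau k$ and $u=w-i\tau j$ are as small as possible. Every factor in the denominators of (\ref{extremal}) has modulus at least $1$, and each term other than $(k,j)$ has a factor of modulus at least $\tau/2$. Hence $|1+\xi||1+u|\leq|c_{kj}|+\mathcal{O}(1/\tau)$. Since $\Re\xi\geq0$ and $\Re u\geq0$, it follows that
\begin{equation}\label{loc}
|\xi|^{2}+|u|^{2}\leq|c_{kj}|^{2}-1+\mathcal{O}(1/\tau),
\end{equation}
and in particular $|\xi|,|u|<1/5$.

Now fix $(k,j)$ and allow all complex $|\xi|\leq1/4$ and $|u|\leq1/2$. The equation $F=0$ takes the form $(1+\xi)(1+u)-c_{kj}=\mathcal{O}(1/\tau)$, with a holomorphic right-hand side. Since $|c_{kj}/(1+\xi)-1|<0.35$, Rouch\'e's theorem gives exactly one root $u$, which is simple, holomorphic in $\xi$ and continuous in $c$:
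\begin{equation}\label{u}
u_{kj}(\xi)=\frac{c_{kj}}{1+\xi}-1+\mathcal{O}(1/\tau).
\end{equation}
For $\xi=it$ with $|t|\leq1/5$, the corresponding $z$ lies inside the unit circle precisely when the function
\[
g_{kj}(t)=-(1+t^{2})\Re u_{kj}(it)=t^{2}-t\Im c_{kj}+1-\Re c_{kj}+h_{kj}(t)
\]
is negative. By Cauchy's estimates, the remainder $h_{kj}$ and its first two derivatives are $\mathcal{O}(1/\tau)$, so $g_{kj}$ is strictly convex. Since $F$ is real, $h_{-k,-j}(t)=h_{kj}(-t)$.

The next step is to choose $c$ so that each band fits between two neighbouring eigenvalues. Take numbers $t_{kj}=-t_{-k,-j}$ with $|t_{kj}|\leq\pi/\tau$ and
\begin{equation}\label{phase}
\tau(\tau k+t_{kj})\equiv2\arctan(\tau j)\pmod{2\pi},
\end{equation}
which is possible because this congruence is odd in $(k,j,t_{kj})$. Put $t_{kj}^{\pm}=t_{kj}\pm(\pi-\varepsilon)/\tau$, and let $d_{kj}+e_{kj}t$ be the linear function that agrees with $h_{kj}$ at $t_{kj}^{\pm}$. Its coefficients are continuous in $c$ and, by the mean value theorem, are $\mathcal{O}(1/\tau)$. The conditions $g_{kj}(t_{kj}^{\pm})=0$ are equivalent to
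\[
c_{kj}=1+d_{kj}-t_{kj}^{-}t_{kj}^{+}+i\left(e_{kj}+2t_{kj}\right).
\]
The right-hand side is continuous in $c$, equals $1+\mathcal{O}(1/\tau)$, and is conjugated when $(k,j)$ changes sign. It therefore maps $\mathcal{C}$ into itself, and Brouwer's theorem provides a solution, for which $c_{kj}=1+\mathcal{O}(1/\tau)$.

For this $c$, the localisation (\ref{loc}) and the convexity of $g_{kj}$ show that there are exactly $nm$ bands, namely $(\tau k+t_{kj}^{-},\tau k+t_{kj}^{+})$, and that their edges give the only zeros of $F(i\Omega,z)$ with $|z|=1$. Each band has width $(2\pi-2\varepsilon)/\tau$. At its edges $u=\mathcal{O}(1/\tau)$ by (\ref{u}), so that $\psi^{\pm}=\pi-2\arctan(\tau j)+\mathcal{O}(1/\tau)$. Condition (\ref{phase}) then gives
\[
\theta^{-}=\frac{\varepsilon}{2\pi}+\mathcal{O}(1/\tau),\qquad
\theta^{+}=1-\frac{\varepsilon}{2\pi}+\mathcal{O}(1/\tau).
\]
Consequently there are no imaginary eigenvalues, and (\ref{count}) reduces to $N=\nu+\mathcal{O}(1/\tau)$. By (\ref{loc}), the polynomial $F(\lambda,e^{i\phi})$ can have unstable roots only if $\phi$ is within $\mathcal{O}(\tau^{-1/2})$ of one of the $m$ values $\pi-2\arctan(\tau j)$. Hence $\nu=\mathcal{O}(\tau^{-1/2})$. As $N$ is an integer, it is zero for large $\tau$, and the equation is stable. Rescaling time leaves $\tau W$ unchanged, so the delay can afterwards be given any prescribed value.

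It remains to realise the case $m=n$ as a system (\ref{sys}). Adding a small real multiple of the identity makes $c$ invertible and does not change $a_{n}$. Roots with $\Re\lambda\geq0$ remain confined to a fixed bounded set, so stability persists. By continuity of the roots $z_{j}$, the width $W$ decreases by an arbitrarily small amount, if at all. Let $\Lambda$ and $D$ be the diagonal matrices with entries $\Lambda_{k}$ and $D_{j}$, let $\mathbf{1}$ be the column of ones, and set
\[
M(\lambda,z)=D\,c^{-1}\Lambda-(1-z)\,\mathbf{1}\mathbf{1}^{T}.
\]
The determinant formula for a rank-one perturbation gives $\det M=F/\det c$. The matrix $M$ is a linear combination of $\lambda$, $\lambda z$, $1$ and $z$, and the coefficient $D(0)c^{-1}$ of $\lambda$ is invertible. All four coefficients commute with the antilinear involution $(x_{k})\mapsto(\overline{x_{-k}})$, so they are real in a basis of its fixed vectors. Multiplying by the inverse of the coefficient of $\lambda$ brings $M$ to the form $\lambda(I-Cz)-A_{0}-A_{1}z$ with real matrices. This completes the proof of (\ref{sup}).

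\end{document}
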